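# The price of adaptation in stochastic contextual bandits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the cost of not knowing the complexity of the regression function in a contextual bandit with i.i.d. contexts, $K$ actions and $T$ rounds. We construct nested finite classes on which every algorithm with regret at most $B$ on the smaller class has regret at least of order $\min\{T,KT\log N/B\}$ on the larger one, which has $N+1$ elements. A hierarchical prior attains this trade-off up to a universal constant. This settles in the negative Open Problem 2 of Foster, Krishnamurthy and Luo (2020), for which an answer was known only for proper algorithms. We then consider sparse linear classes in dimension $p$, with two actions and $T\ge 256p^2$, and find all attainable regret profiles up to logarithmic factors. The smallest factor by which a single algorithm must exceed the oracle rate at some sparsity level turns out to be $p^{1/8}$.

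*Keywords:* contextual bandits, model selection, hierarchical prior, sparsity, minimax theory, adaptation.

## 1 Introduction

Model selection allows a statistician to do almost as well as if the complexity of the unknown parameter were known. When the data are given in advance, this can be achieved by penalised contrasts (cf. Barron, Birgé and Massart (1999)) or by hierarchical priors (see, e.g., Johannes, Simoni and Schenk (2015) and Gao and Zhou (2016)). In a bandit problem the data must be bought by exploration, and the right amount of exploration depends on the unknown complexity itself.

In round $t=1,\dots,T$ of a stochastic contextual bandit, the learner sees a context $x_t$, drawn independently from a law $\nu$. It chooses one of $K$ actions $a_t$ and receives a reward $y_t$ with conditional mean $f(x_t,a_t)$. Its regret is
$$R(f):=\mathbb E\sum_{t=1}^T\Big(\max_a f(x_t,a)-f(x_t,a_t)\Big).\tag{1.1}$$
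If $f$ belongs to a known finite class $\mathcal F$, regret of order $\sqrt{KT\log|\mathcal F|}$ is attainable (cf. Foster and Rakhlin (2020)). Suppose instead that nested classes $\mathcal F_1\subset\dots\subset\mathcal F_M$ are given and that $f\in\mathcal F_{m^\circ}$ for an unknown $m^\circ$. Foster, Krishnamurthy and Luo (2020, Open Problem 2) ask whether, for some $\alpha\in[1/2,1)$, one algorithm can guarantee
$$R(f)\le \mathrm{poly}(K,M,\log\log|\mathcal F_M|)\;T^{\alpha}\,(\log|\mathcal F_{m^\circ}|)^{1-\alpha}.\tag{1.2}$$
Such a bound is sublinear, up to its prefactor, whenever the true class is learnable.

General aggregation methods (Agarwal et al. (2017), Pacchiano et al. (2020)) give exponents whose sum exceeds one. Guarantees of the form (1.2) have been obtained for linear classes by Foster, Krishnamurthy and Luo (2019), Chatterji, Muthukumar and Bartlett (2020) and Muthukumar and Krishnamurthy (2022). The bounds of Krishnamurthy, Propp and Athey (2024) for general classes depend on how badly the smaller classes are misspecified. The impossibility results of Lattimore (2015) and Zhu and Nowak (2022) require a growing number of actions.

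The closest work is that of Marinov and Zimmert (2021). They rule out model selection against an adaptive adversary. In the stochastic case they rule it out for *proper* algorithms, which commit to a policy of the class before seeing the context (see also Freund et al. (2026, Appendix K)). This restriction excludes the regression-based method of Foster and Rakhlin (2020). More importantly, it excludes every learner that looks at the context before deciding whether to explore. To our knowledge, (1.2) has remained open for such learners.

Our first contribution is a lower bound for all algorithms. It shows that (1.2) fails for every $\alpha<1$, even if $K=M=2$ and $\nu$ is known. It also gives the worst-case trade-off between the regrets on two classes up to a universal constant, including the dependence on $K$. As in Marinov and Zimmert (2021), each alternative reads its own coordinate of the context. The new step is to show that choosing the contexts on which to explore gains only a logarithmic factor, which is harmless as long as the posterior is spread out.

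Our second contribution concerns $s$-sparse linear functions in dimension $p$. If $s$ is known, regret $\sqrt{sT}$ is attainable up to logarithms. Sparsity-agnostic guarantees such as those of Oh, Iyengar and Zeevi (2021) rest on symmetry assumptions on the contexts. Without such assumptions we show that, for two actions and $T\ge256p^2$, the optimal regret profiles are
$$\Psi_s(B):=B+\sqrt{sT}+\frac{T\min(s,\sqrt p)}{B},\qquad B\ge\sqrt T,\tag{1.3}$$
up to logarithmic factors. The quantity $\min(s,\sqrt p)$ is the one that governs sparse signal detection (cf. Baraud (2002) and Ingster, Tsybakov and Verzelen (2010)).

The construction attaining (1.3) shares some features with that of Johannes, Simoni and Schenk (2015). In a Gaussian sequence model they choose the prior on the dimension so that it cancels the determinant in the marginal likelihood. The posterior of the dimension then depends on the data only through a noncentral $\chi^2$ contrast, and it can be bounded from both sides. We likewise combine a hierarchical prior with a quadratic contrast whose complexity term has been removed. What remains of that term fluctuates by $\sqrt p$ rather than $p$, and two-sided bounds tell the learner when it may explore more. Related quadratic statistics are used by Dicker (2014), Kong and Valiant (2018) and Foster, Krishnamurthy and Luo (2019). Ours needs no condition on the covariance of the features and allows the forecast to change in every round.

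Section 2 specifies the model and the prior. Section 3 contains the lower bounds and solves the finite case. Section 4 constructs the data-driven exploration rate. All proofs are in the appendices.

## 2 Basic model assumptions

The actions are $0,\dots,K-1$, and $K,T\ge2$. We write $\mathcal H_t$ for the history of contexts, actions and rewards up to round $t$. An algorithm is any sequence of Markov kernels from $(\mathcal H_{t-1},x_t)$ to $a_t$. The letters $c,C$ denote positive universal constants, and $\lambda:=\log(4KT)$.

**Assumption 1.** *The contexts are i.i.d. Given $(\mathcal H_{t-1},x_t,a_t)$, the reward has a law on $[-1,1]$ that depends only on $(x_t,a_t)$ and has mean $f(x_t,a_t)$.*

Assumption 1 is in force throughout. For a class $\mathcal F$, let $R(\mathcal F)$ be the supremum of (1.1) over $f\in\mathcal F$ and over the laws of contexts and rewards. Our lower bounds use rewards in $\{-1,1\}$ and a context law that may be known to the learner. Our algorithms do not use $\nu$.

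Let $\mathcal G_1\subsetneq\mathcal G_2\subsetneq\cdots$ be nonempty finite classes of functions with values in $[-1,1]$. The hierarchical prior $\pi$ draws an index $m$ with probability proportional to $1/(m(m+1))$, and then a uniform element of $\mathcal G_m$. Since $|\mathcal G_m|\ge m$, we have $\pi(g)\ge(1+|\mathcal G_m|)^{-3}$ for $g\in\mathcal G_m$. The oracle complexity of $f$ is
$$D(f):=\min_m\min_{g\in\mathcal G_m}\big\{24\log(1+|\mathcal G_m|)+T\|f-g\|_\infty^2\big\}.$$
Given a set of earlier rounds, called learning rounds, the forecast $\hat f_t$ is the mean of the distribution proportional to
$$\pi(g)\exp\Big(-\frac18\sum_{u\text{ learning}}(y_u-g(x_u,a_u))^2\Big).\tag{2.1}$$
Actions are drawn by inverse gap weighting (Abe and Long (1999), Foster and Rakhlin (2020)). Let $\hat a_t$ maximise $\hat f_t(x_t,\cdot)$. For a parameter $\gamma>0$, an action $a\ne\hat a_t$ receives probability
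$$q_t(a):=\big(K+\gamma[\hat f_t(x_t,\hat a_t)-\hat f_t(x_t,a)]\big)^{-1},\tag{2.2}$$
and $\hat a_t$ receives the remaining mass. Smaller values of $\gamma$ mean more exploration.

In the sparse linear model, a context consists of feature vectors $\phi(x,a)\in[-1,1]^{p+1}$ with coordinates $0,\dots,p$, where $p\ge2$. The class $\Theta_s$ consists of the functions $\langle\theta,\phi\rangle$ such that $\|\theta\|_1\le1$ and at most $s$ of $\theta_1,\dots,\theta_p$ are nonzero. Coordinate $0$ serves as an intercept. We let $\mathcal G_{s+1}$ consist of those elements of $\Theta_s$ whose coefficients are multiples of $1/((p+1)T)$. Rounding the coefficients towards zero shows that
$$D(f)\le C(s+1)\log(pT)\qquad\text{for } f\in\Theta_s.\tag{2.3}$$

## 3 Optimal regret trade-off

### 3.1 Fixed exploration rate

The first assertion is the bound of Foster and Rakhlin (2020) applied with the hierarchical prior. We include its proof because both steps are needed again in Section 4.

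**Proposition 3.1.** *Let $B>0$, let every round be a learning round, and take $\gamma=KT/B$. Then $R(f)\le3B+KT\,D(f)/(2B)$. In particular, for nested finite classes and $\mathcal G_m=\mathcal F_m$,*
$$R(\mathcal F_m)\le3B+12\,\frac{KT\log(1+|\mathcal F_m|)}{B}\qquad\text{for all }m.\tag{3.1}$$

With $B=\sqrt{KT}$, the bound (3.1) is linear in $\log|\mathcal F_m|$, whereas the oracle rate involves its square root. We show next that this loss cannot be avoided.

### 3.2 Finite classes

In our constructions, action $0$ is optimal in the small class. A round with $a_t\neq0$ is called a *pull*. Given an integer $n\geq1$, let $I_t$ indicate that round $t$ is one of the first $n$ pulls. The next lemma limits what a learner can gain by choosing its pulls after seeing the contexts.

**Lemma 3.2.** *Let $(v_t)$ be nonnegative and adapted, with $v_{t-1}\le\mathbb E[v_T\mid\mathcal H_{t-1},x_t,a_t]$. For $1\le a<K$, let $Z_t(a)$ be a function of $(\mathcal H_{t-1},x_t)$ that, given $\mathcal H_{t-1}$, is centred and sub-Gaussian with variance proxy $v_{t-1}$. Then, for every algorithm,*
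$$\mathbb E\sum_{t=1}^TI_t\,Z_t(a_t)^2\le3\lambda n\,\mathbb Ev_T.$$

**Theorem 3.3** (Optimal trade-off for finite classes)**.** *Let $T\ge3$, $N\ge(K\log T)^{10}$ and $16\log N\le T$. For every $B>0$ there are a context law and classes $\mathcal F_1\subset\mathcal F_2$, with $|\mathcal F_1|=2$ and $|\mathcal F_2|=N+1$, such that every algorithm with $R(\mathcal F_1)\le B$ satisfies*
$$R(\mathcal F_2)\ge c\,\min\Big\{T,\frac{KT\log N}{B}\Big\}.$$

For $\sqrt{KT}\le B\le\sqrt{KT\log N}$, the algorithm of Proposition 3.1 has regret at most $CB$ on $\mathcal F_1$ and at most $C\min\{T,KT\log N/B\}$ on $\mathcal F_2$. The trade-off is therefore sharp, with no logarithmic gap.

**Corollary 3.4.** *For no $\alpha\in[1/2,1)$ is there an algorithm satisfying (1.2). This holds already for $K=M=2$ and a known context law, and even if the prefactor in (1.2) is replaced by $T^{o(1)}$.*

Passing to the policies induced by $\mathcal F_1$ and $\mathcal F_2$, we see that the adversarial guarantees requested in Open Problems 1a and 1b of Foster, Krishnamurthy and Luo (2020) also fail for every algorithm in an i.i.d. environment.

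### 3.3 Sparse linear classes

The same obstruction occurs for sparse linear functions, but it stops growing at $s\approx\sqrt p$. Define
$$\tau_s:=s\log\Big(1+\frac{\sqrt{p/\lambda}}{s}\Big),\qquad\text{so that}\qquad \tfrac12\min\big(s,\sqrt{p/\lambda}\big)\le\tau_s\le\sqrt p.$$

**Theorem 3.5** (Lower bound for sparse classes)**.** *Let $K=2$, $1\le s\le p/2$ and $T\ge256\,s\max(s,\tau_s^2)$. If $B\ge\sqrt T$, then every algorithm with $R(\Theta_0)\le B$ satisfies*
$$R(\Theta_s)\ge c\max\Big\{\sqrt{sT},\frac{T\tau_s}{B}\Big\}.$$

The proof uses a single context law, whose action-averaged second moment matrix is half the identity. An eigenvalue condition of the kind imposed by Foster, Krishnamurthy and Luo (2019) therefore does not help.

**Illustration 1.** Consider an algorithm with regret of order $\sqrt T$ on $\Theta_0$. Assume that $T$ is as large as Theorem 3.5 requires, and ignore logarithms.

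- **[Sparse]** If $s\le\sqrt p$, its regret on $\Theta_s$ is at least $s\sqrt T$. Proposition 3.1 attains this bound.
- **[Dense]** If $s\ge\sqrt p$, its regret on $\Theta_s$ is at least $\sqrt{pT}$, which is the rate of a method that ignores sparsity. Proposition 3.1 gives only $s\sqrt T$. The next section closes this gap. ∎

## 4 Data-driven exploration

We now let the learner decrease $\gamma$ once the data prove that its forecasts have accumulated a large error. This requires linear structure.

**Assumption 2.** *The function $f$ is a linear combination of $d$ known features $\phi(x,a)\in\mathbb R^d$.*

Consider a set $\mathcal T$ of rounds. Vectors below are indexed by pairs $(u,a)$ with $u\in\mathcal T$. Let $H$ be the orthogonal projection onto the column space of the matrix with rows $\sqrt{q_u(a)}\,\phi(x_u,a)^\top$, and let $H_{uv}$ denote its $K\times K$ blocks. Put
$$\hat w_u(a):=\sqrt{q_u(a)}\,\hat f_u(x_u,a),\qquad z_u(a):=\frac{y_u-\hat f_u(x_u,a)}{\sqrt{q_u(a)}}\,\mathbb 1\{a_u=a\}.$$
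Our contrast is
$$V:=|(I-H)\hat w|^2+\Big(\sum_{u\ne v}z_u^\top H_{uv}z_v\Big)_+,\tag{4.1}$$
with $V=0$ if $\mathcal T$ is empty. The double sum is the $\chi^2$-type statistic $|Hz|^2$ without its diagonal. The diagonal carries the complexity term, of order $d$.

The contrast estimates the weighted error $w_u(a):=\sqrt{q_u(a)}\,(f-\hat f_u)(x_u,a)$. More precisely, set
$$A:=\sum_{u\in\mathcal T}w_u^\top(I-H_{uu})w_u\le|w|^2,\qquad\varepsilon:=180\sqrt d.$$

**Lemma 4.1.** *Let Assumption 2 hold. Suppose that $x_u,\hat f_u,q_u$, $u\in\mathcal T$, are fixed, and that the pairs $(a_u,y_u)$ are independent with $a_u\sim q_u$. Then, with probability at least $9/10$,*
$$(A-2\varepsilon)/3\le V\le2|w|^2+\varepsilon.\tag{4.2}$$

Fix $B\ge\sqrt{KT}$, and let $L$ be the smallest odd integer not less than $7\log(2T)$. The algorithm runs in stages with parameters $k=k_0,2k_0,4k_0,\dots$, where $k_0:=B^2/(KT)$. Each stage discards all earlier data and repeats the following steps.

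1. Compute $\hat f_t$ from (2.1), and draw $a_t$ from (2.2) with $\gamma=\gamma_k:=\sqrt{KT/k}$.
2. Give the round an independent uniform label in $\{0,\dots,L\}$. The rounds with label $0$ are the learning rounds.
3. For $l=1,\dots,L$, compute (4.1) from the rounds of the stage that have label $l$. End the stage if the median of these $L$ values exceeds $2k+\varepsilon$.

The next lemma controls a stage from both sides. The parameter $k$ is unlikely to go far beyond the oracle complexity, and a stage in which $k$ is too small cannot cost much.

**Lemma 4.2.** *Let Assumption 2 hold, and condition on the history at the start of the stage with parameter $k$.*

*(i) If $k\ge4(L+1)D(f)$, step 3 ends the stage with probability at most $1/2$.*

*(ii) The expected regret of the stage is at most*
$$CL\Big(\sqrt{KTk}+\min\big\{\gamma_kD(f),\ \gamma_k\sqrt d+d+L\big\}\Big).$$

**Theorem 4.3** (Regret under data-driven exploration)**.** *Under Assumption 2, the algorithm satisfies*
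$$R(f)\le C(\log T)^2\Big(B+\sqrt{KT\,D(f)}+\min\Big\{\frac{KT\,D(f)}{B},\ \frac{KT\sqrt d}{B}+d\Big\}\Big).$$

Together with Theorem 3.5, this identifies the profiles (1.3) as the optimal ones.

**Theorem 4.4** (Price of adaptation to sparsity)**.** *Let $K=2$ and $T\ge256p^2$.*

*(i) For every $B\ge\sqrt T$ there is an algorithm with $R(\Theta_s)\le C(\log T)^3\,\Psi_s(B)$ for all $0\le s\le p$.*

*(ii) For every algorithm there is $B\ge\sqrt T$ such that $R(\Theta_s)\ge c(\log T)^{-1/2}\,\Psi_s(B)$ for all $1\le s\le p$. One may take $B=\max\{\sqrt T,R(\Theta_0)\}$.*

*(iii) With the infimum taken over all algorithms,*
$$\frac{c\,p^{1/8}}{(\log T)^{1/4}}\le\inf\ \max_{0\le s\le p}\frac{R(\Theta_s)}{\sqrt{(s+1)T}}\le C\,p^{1/8}(\log T)^3.$$

For comparison, the best choice of a fixed $\gamma$ in Proposition 3.1 yields the factor $p^{1/4}$ in (iii).

**Conclusions and perspectives.** Independent contexts, a well-specified model and arbitrary improper algorithms do not suffice for model selection in contextual bandits. In both settings studied here, the product of the regrets on the small and the large class is governed by the difficulty of detecting the large class. Our sparse result is sharp only up to logarithms and for two actions. Its exact dependence on $K$ remains open, as does a complete description for $T<p^2$. The forecast (2.1) sums over all supports, and we make no claim of computational efficiency.

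## A Appendix: Proofs of Section 3

We use the notation
$$\mathfrak b_t:=\sum_aq_t(a)(f-\hat f_t)^2(x_t,a),\qquad\rho_t:=\max_af(x_t,a)-\sum_aq_t(a)f(x_t,a)\in[0,2].$$
For the algorithms of this paper, $R(f)=\mathbb E\sum_t\rho_t$.

**Proof of Proposition 3.1.** The map $u\mapsto\exp(-(y-u)^2/8)$ is concave on $|y-u|\le2$. Jensen's inequality and telescoping the normalising constants in (2.1) (cf. Cesa-Bianchi and Lugosi (2006, Chapter 3)) give, for every $g$,
$$\sum_{t\text{ learning}}\Big[(y_t-\hat f_t(x_t,a_t))^2-(y_t-g(x_t,a_t))^2\Big]\le8\log\frac1{\pi(g)}.$$
Taking expectations and minimising over $g$, we obtain
$$\mathbb E\sum_{t\text{ learning}}\mathfrak b_t\le D(f).\tag{A.1}$$

Now fix a round and omit it from the notation. Put $r=f-\hat f$ and $\delta(a)=\hat f(\hat a)-\hat f(a)$, and let $a^*$ be an optimal action. Then
$$\rho=r(a^*)-\delta(a^*)+\sum_aq(a)\delta(a)-\sum_aq(a)r(a).$$
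By (2.2), $\sum_aq(a)\delta(a)\le K/\gamma$ and $\delta(a^*)\ge(1/q(a^*)-K)/\gamma$. The latter also holds if $a^*=\hat a$, because $q(\hat a)\ge1/K$. Moreover,
$$r(a^*)-\frac1{\gamma q(a^*)}\le\frac\gamma4\,q(a^*)r(a^*)^2,\qquad -r(a)\le\frac1\gamma+\frac\gamma4\,r(a)^2.$$
Consequently,
$$\rho_t\le3K/\gamma+\gamma\,\mathfrak b_t/2.\tag{A.2}$$
Summing (A.2) and applying (A.1) completes the proof. ∎

**Proof of Lemma 3.2.** Let $Z_t^*:=\max_aZ_t(a)^2$. The sub-Gaussian tail bound and a union bound give
$$\mathbb E\big[(Z_t^*-2\lambda v_{t-1})_+\mid\mathcal H_{t-1}\big]\le4Kv_{t-1}e^{-\lambda}=v_{t-1}/T.$$
Hence $\mathbb E\,I_tZ_t(a_t)^2\le\mathbb E\,v_{t-1}(2\lambda I_t+1/T)$. Since $I_t$ is a function of $(\mathcal H_{t-1},a_t)$, the right-hand side does not decrease if $v_{t-1}$ is replaced by $v_T$. Sum over $t$, and use $\sum_tI_t\le n$ and $\lambda n\ge1$. ∎

Both lower bounds use the following elementary fact.

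**Lemma A.1.** *Let $P$ and $Q$ be laws of the interaction with the same algorithm and the same context law, and with rewards in $\{-1,1\}$. Suppose that the conditional mean of $y_t$ is $\mu_t$ under $P$ and $\mu_t+h_t$ under $Q$, where $\mu_t^2\le1/2$. Then the density of $Q$ with respect to $P$ on $\mathcal H_t$ is*
$$\ell_t=\prod_{u\le t}(1+h_u\xi_u),\qquad\xi_u:=\frac{y_u}{1+\mu_uy_u}.$$
*Under $P$, given $(\mathcal H_{u-1},x_u,a_u)$, the variable $\xi_u$ is centred with variance $1/(1-\mu_u^2)\le2$. If $|h_t|\le h$ for all $t$, and $h_t\ne0$ in at most $n$ rounds, then $\mathbb E_P\ell_T^2\le e^{2h^2n}$.*

**Proof.** A reward with mean $\mu$ equals $y$ with probability $(1+\mu y)/2$, which gives the first two claims. The last one follows because $\ell_t^2/\prod_{u\le t}(1+2h_u^2)$ is a $P$-supermartingale. ∎

**Proof of Theorem 3.3.** The hypotheses imply $\log N\ge22$, $T\ge100$ and $\max(K,\lambda)\le N^{1/10}$. Put $\kappa:=K-1$.

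A context is $x=(\sigma_i,J_i)_{i\le N}$. All its entries are independent, with $\sigma_i$ uniform on $\{-1,1\}$ and $J_i$ uniform on $\{1,\dots,\kappa\}$. For $\sqrt{(\log N)/T}\le\Delta\le1/4$, define
$$f_0(x,a):=-\Delta\,\mathbb 1\{a\ne0\},\qquad f_i(x,a):=f_0(x,a)+2\Delta\,\sigma_i\mathbb 1\{a=J_i\},\quad 1\le i\le N.$$
Let $\mathcal F_1=\{f_0,f_1\}$ and $\mathcal F_2=\{f_0,\dots,f_N\}$. Write $P_i$ for the law of the interaction under $f_i$, with rewards in $\{-1,1\}$. We prove that
$$R(f_0)\le\frac{K\log N}{5000\,\Delta}\quad\Longrightarrow\quad\max_{1\le i\le N}R(f_i)\ge\frac{\Delta T}{32}.\tag{A.3}$$

*Step 1: truncated alternatives.* Call round $t$ a *hit of $i$* if $a_t=J_{t,i}$. Set
$$n:=\Big\lfloor\frac{\kappa\log N}{300\Delta^2}\Big\rfloor\ge1,\qquad n':=\Big\lfloor\frac{\log N}{16\Delta^2}\Big\rfloor.$$
Then $22\le n'\le T/16$ and $2n/\kappa\le n'/8$. The premise of (A.3) implies $R(f_0)\le\Delta n/4$.

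Let $\alpha_{t,i}$ indicate that fewer than $n$ pulls and fewer than $n'$ hits of $i$ occurred before round $t$. Let $Q_i$ be the law that uses $f_i$ when $\alpha_{t,i}=1$ and $f_0$ otherwise, and let $\ell_{i,t}$ be its density with respect to $P_0$. Put
$$Q:=\frac1N\sum_iQ_i,\qquad\bar\ell_t:=\frac1N\sum_i\ell_{i,t},\qquad v_t:=\frac1{N^2}\sum_i\ell_{i,t}^2.$$
Lemma A.1 gives $\mathbb E_0\ell_{i,T}^2\le e^{8\Delta^2n'}\le\sqrt N$, and hence $\mathbb E_0v_T\le N^{-1/2}$. Define
$$Z_t(a):=\frac1N\sum_i\ell_{i,t-1}\alpha_{t,i}\,\sigma_{t,i}\mathbb 1\{J_{t,i}=a\},\qquad Z_t'(a):=\frac1N\sum_i\ell_{i,t-1}\alpha_{t,i}\Big(\mathbb 1\{J_{t,i}=a\}-\frac1\kappa\Big).$$
Under $P_0$, both satisfy the hypotheses of Lemma 3.2. Sub-Gaussianity follows from Hoeffding's lemma. The condition on $v_t$ follows from Jensen's inequality, because $\mathbb E_0[\ell_{i,T}\mid\mathcal H_{t-1},x_t,a_t]=\ell_{i,t-1}$.

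*Step 2: the mixture is not detected.* The increments of the $P_0$-martingale $\bar\ell_t$ are $2\Delta I_tZ_t(a_t)\xi_t$. By Lemma 3.2,
$$\mathbb E_0(\bar\ell_T-1)^2\le24\Delta^2\lambda nN^{-1/2}\le0.08\,N^{-3/10}\log N\le1/16.$$
Thus $Q$ and $P_0$ are within $1/8$ in total variation. The regret $R(f_0)$ equals $\Delta$ times the expected number of pulls. By Markov's inequality, at least $n$ pulls occur with probability at most $1/4$ under $P_0$, and so with probability at most $3/8$ under $Q$.

*Step 3: the true alternative is rarely hit.* The expected number of hits of $i$ with $\alpha_{t,i}=1$ under $Q_i$, averaged over $i$, equals
$$\sum_t\mathbb E_0\Big[\frac1N\sum_i\ell_{i,t-1}\alpha_{t,i}\mathbb 1\{a_t=J_{t,i}\}\Big]\le\sum_t\mathbb E_0\,I_t\Big(\frac{\bar\ell_{t-1}}\kappa+|Z'_t(a_t)|\Big).$$
We have $\sum_t\mathbb E_0I_t\bar\ell_{t-1}=\mathbb E_Q\sum_tI_t\le n$. The Cauchy–Schwarz inequality and Lemma 3.2 bound the remaining term by $n\sqrt{3\lambda}\,N^{-1/4}\le n/\kappa$. The average is therefore at most $2n/\kappa\le n'/8$.

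*Step 4: conclusion.* Let $E_i$ be the event that there are fewer than $n$ pulls and fewer than $n'$ hits of $i$ in total. The laws $P_i$ and $Q_i$ agree on $E_i$. Steps 2 and 3 and Markov's inequality give
$$\frac1N\sum_iP_i(E_i)\ge1-\frac38-\frac18=\frac12.$$
Under $f_i$, each round with $\sigma_{t,i}=1$ that is not a hit of $i$ costs at least $\Delta$. There are at least $T/4$ rounds with $\sigma_{t,i}=1$, except with probability $e^{-T/8}\le1/4$. For some $i$ we thus have $R(f_i)\ge\frac14\Delta(T/4-T/16)$, which proves (A.3).

Finally, choose
$$\Delta:=\min\Big\{\frac14,\ \max\Big\{\frac{K\log N}{5000B},\sqrt{\frac{\log N}T}\Big\}\Big\}.$$
If the premise of (A.3) holds, then $R(\mathcal F_2)\ge\Delta T/32$. If it fails, then $R(f_0)\le B$ forces $\Delta>K\log N/(5000B)$. In that case $\Delta^2=(\log N)/T$, and $R(f_0)>K\Delta T/5000$. In both cases $R(\mathcal F_2)\ge\Delta T/2500$, which proves the theorem. ∎

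**Proof of Corollary 3.4.** Fix $\beta\in(\alpha,1)$ and take $N=\lceil\exp(T^\beta)\rceil$. For large $T$ the hypotheses of Theorem 3.3 hold with $K=2$, and the prefactor in (1.2) is $T^{o(1)}$. The bound (1.2) then gives $R(\mathcal F_1)\le B:=T^\beta$ for large $T$, so that $R(\mathcal F_2)\ge cT$ for the classes of Theorem 3.3. But (1.2) also gives $R(\mathcal F_2)\le T^{\alpha+\beta(1-\alpha)+o(1)}=o(T)$, a contradiction. ∎

**Proof of Theorem 3.5.** Let $x$ be uniform on $\{-1,1\}^p$, and put $\phi(x,0)=0$ and $\phi(x,1)=(1,x)$. Rewards take values in $\{-1,1\}$. Write $\tau=\tau_s$.

Let $0<\Delta\le1/(16\sqrt s)$ be such that $n:=\lfloor\tau/(2500\Delta^2)\rfloor$ lies in $[1,T/32]$. Put $b:=8\Delta/\sqrt s$. For $\vartheta\in\{-1,0,1\}^p$ with at most $s$ nonzero entries, define
$$f_\vartheta(x,0):=0,\qquad f_\vartheta(x,1):=-\Delta+b\langle\vartheta,x\rangle.$$
Then $f_\vartheta\in\Theta_s$, $f_0\in\Theta_0$ and $|f_\vartheta|\le9/16$. We show that
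$$R(f_0)\le\frac{\tau}{40000\,\Delta}\quad\Longrightarrow\quad R(\Theta_s)\ge\frac{\Delta T}{256}.\tag{A.4}$$
The premise implies $R(f_0)\le\Delta n/8$.

*Step 1: the prior.* Give each such $\vartheta$ a probability proportional to $\omega^{\|\vartheta\|_0}$, where $\omega:=s/p$. The weights $\binom pj(2\omega)^j$ are nondecreasing for $0\le j\le s$, because $s\le p/2$. Hence $\|\vartheta\|_0\ge s/2$ with probability at least $1/2$.

Let $Q_\vartheta$ use $f_\vartheta$ during the first $n$ pulls and $f_0$ afterwards. Let $Q$ be the mixture of these laws, and let $\bar\vartheta_t:=\mathbb E[\vartheta\mid\mathcal H_t]$ be the corresponding posterior mean.

*Step 2: the posterior mean stays small.* We bound one coordinate at a time, as in Assouad-type arguments for adaptive sensing (cf. Arias-Castro, Candès and Davenport (2013)). Condition on all coordinates $\vartheta_{-i}$ other than the $i$-th. If $s$ of them are nonzero, then $\vartheta_i=0$. Otherwise $\vartheta_i$ takes the values $0,1,-1$ with weights $1,\omega,\omega$. Let $\ell_\pm$ be the densities of the laws with $\vartheta_i=\pm1$ with respect to the law with $\vartheta_i=0$, and let $\mathbb E^0$ denote expectation under the latter. Then
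$$\mathbb E[\vartheta_i\mid\mathcal H_T,\vartheta_{-i}]=\frac{\omega(\ell_+-\ell_-)}{1+\omega\ell_++\omega\ell_-}.$$
The conditional law of $\mathcal H_T$ has density $(1+\omega\ell_++\omega\ell_-)/(1+2\omega)$. By Lemma A.1, the conditional second moment of the last display is therefore at most
$$\omega^2\,\mathbb E^0(\ell_+-\ell_-)^2\le4\omega^2(e^u-1),\qquad u:=2b^2n.$$
Jensen's inequality and summation over $i$ give
$$\mathbb E_Q|\bar\vartheta_T|^2\le4(s^2/p)(e^u-1).\tag{A.5}$$

*Step 3: the mixture is not detected.* Under $Q$, the conditional mean of $y_t$ differs from that under the null law $P_0$ by $bI_t\langle\bar\vartheta_{t-1},x_t\rangle$. Apply the chain rule, and bound each Kullback–Leibler divergence by the corresponding $\chi^2$ divergence. Lemma 3.2, applied under $Q$ with $v_t=|\bar\vartheta_t|^2$, and (A.5) yield
$$\mathrm{KL}(Q,P_0)\le\frac{b^2}{1-\Delta^2}\,\mathbb E_Q\sum_tI_t\langle\bar\vartheta_{t-1},x_t\rangle^2\le7\lambda\frac{s^2}p\,u(e^u-1).$$
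Since $u\le\tau/(19s)$, concavity gives $u\le e^u-1\le\sqrt{p/\lambda}/(19s)$. Hence $\mathrm{KL}(Q,P_0)\le7/361<1/32$. By Pinsker's inequality the total variation distance is at most $1/8$. Fewer than $n$ pulls therefore occur with $Q$-probability at least $3/4$. On this event $Q_\vartheta$ agrees with the law under $f_\vartheta$.

*Step 4: conclusion.* Suppose that $\|\vartheta\|_0\ge s/2$. The Paley–Zygmund inequality and symmetry give $\mathbb P(\langle\vartheta,x\rangle\ge\sqrt s/4)\ge1/8$, and on this event $f_\vartheta(x,1)\ge\Delta$. By Chebyshev's inequality, at least $T/16$ rounds have this property, except with probability $28/T\le1/8$. Each such round that is not a pull costs at least $\Delta$. With joint probability at least $1/2-1/4-1/8$, the regret is thus at least $\Delta(T/16-T/32)$. This proves (A.4).

Now choose $\Delta:=\max\{\tau/(40000B),\sqrt{\tau/(64T)}\}$. The hypotheses on $T$ and $B$ ensure that $\Delta\le1/(16\sqrt s)$ and $1\le n\le T/32$. If the premise of (A.4) fails, then $R(f_0)\le B$ forces $\Delta^2=\tau/(64T)$, and so $R(f_0)>\Delta T/625$. In either case $R(\Theta_s)\ge\Delta T/625\ge cT\tau/B$.

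*Step 5: the bound $\sqrt{sT}$.* Take instead $\Delta=0$ and $b=1/(20\sqrt T)$. Let $\vartheta$ be uniform on $\{-1,1\}^s\times\{0\}^{p-s}$, and do not truncate the laws. Conditioning as in Step 2, we find for $i\le s$ that
$$\mathbb E\,\bar\vartheta_{t,i}^2\le\tfrac12\max_{\vartheta_{-i}}\mathbb E^0|\ell_+-\ell_-|\le(e^{2b^2T}-1)^{1/2}\le1/8.$$
By symmetry of $x_t$, the Bayes regret in round $t$ is at least
$$\frac b2\Big(\mathbb E|\langle\vartheta,x_t\rangle|-\mathbb E|\langle\bar\vartheta_{t-1},x_t\rangle|\Big)\ge\frac b2\Big(\sqrt{s/3}-\sqrt{s/8}\Big).$$
Summing over $t$ gives $R(\Theta_s)\ge c\sqrt{sT}$. ∎

## B Appendix: Proofs of Section 4

### B.1 Proof of Theorem 4.3

**Proof of Lemma 4.1.** Let $\Gamma$ be the block diagonal part of $H$. Put
$$W:=|(I-H)\hat w|^2,\qquad Y:=z^\top(H-\Gamma)z,$$
so that $V=W+Y_+$. By Assumption 2, $w+\hat w$ lies in the range of $H$. Hence $W=|(I-H)w|^2\le|w|^2$.

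The vectors $z_u$ are independent with means $w_u$. Their second moment matrices are diagonal and bounded by $4I$. It follows that $\mathbb EY=w^\top(H-\Gamma)w=A-W$. The parts of $Y$ that are linear and quadratic in $z-w$ are uncorrelated, since $H-\Gamma$ has zero diagonal blocks. Therefore
$$\operatorname{Var}Y\le16|(H-\Gamma)w|^2+32\|H-\Gamma\|_F^2.$$
Here $\|H-\Gamma\|_F^2\le\|H\|_F^2\le d$. Moreover, $(H-\Gamma)w=(I-\Gamma)w-(I-H)w$ and $0\preceq\Gamma\preceq I$, so that $|(H-\Gamma)w|^2\le2A+2W$. By Chebyshev's inequality, with probability at least $9/10$,
$$|Y-(A-W)|\le\sqrt{320(A+W+d)}\le(A+W)/2+\varepsilon.$$
On this event, $V=\max(W,W+Y)\le2|w|^2+\varepsilon$. Also $V\ge W+Y\ge(A-W)/2-\varepsilon$, which together with $V\ge W$ gives $A\le3V+2\varepsilon$. ∎

**Proof of Lemma 4.2.** Consider the run of the stage in which the stopping rule is ignored and which continues until round $T$. It coincides with the actual stage until the latter ends. All sums below refer to this run. The label of a round is independent of $\mathfrak b_t$ and $\rho_t$, so (A.1) gives
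$$\mathbb E\sum_t\mathfrak b_t\le(L+1)D(f).\tag{B.1}$$

Condition on all contexts, all labels, and the actions and rewards of the learning rounds. This determines every $\hat f_t$ and $q_t$. The pairs $(a_t,y_t)$ of the other rounds are conditionally independent, with $a_t\sim q_t$. At each time $t$, the $L$ contrasts are therefore conditionally independent, and Lemma 4.1 applies to each of them.

Let $\Omega$ be the event that, at every time $t$, more than half of the contrasts satisfy (4.2). Hoeffding's inequality gives
$$\mathbb P(\Omega^c)\le Te^{-0.32L}\le1/(4T).$$
On $\Omega$, at every time, (4.2) holds for some contrast that is at least the median, and for some contrast that is at most the median.

*(i)* If the stopping rule is triggered on $\Omega$, then some label satisfies $2|w|^2+\varepsilon>2k+\varepsilon$. Hence $\sum_t\mathfrak b_t>k$. By (B.1) and Markov's inequality this has probability at most $1/4$, which proves (i).

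*(ii)* Since $KT/\gamma_k=\sqrt{KTk}$, the bounds (A.2) and (B.1) show that the expected regret is at most
$$3\sqrt{KTk}+\gamma_k(L+1)D(f)/2.$$
This gives the first term of the minimum.

For the second term, let $t$ be the round preceding the last round of the actual stage. If the stage has only one round, its regret is at most $2$ and there is nothing to prove. At time $t$ the median is at most $2k+\varepsilon$. On $\Omega$ there is thus a label $l$ with $A\le6k+5\varepsilon$. Let $\mathcal T$ be its set of rounds up to time $t$.

Since $\sum_u\operatorname{tr}H_{uu}\le d$, at most $2d$ rounds $u\in\mathcal T$ have $\|H_{uu}\|>1/2$. For every other round of $\mathcal T$,
$$\mathfrak b_u=|w_u|^2\le2w_u^\top(I-H_{uu})w_u.$$
We use $\rho_u\le2$ for rounds of the first kind and (A.2) for the others. This gives
$$\sum_{u\in\mathcal T}\rho_u\le4d+3\sqrt{KTk}+\gamma_k(6k+5\varepsilon).\tag{B.2}$$

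It remains to pass from one label to all rounds. Since $e^{-x}\le1-x/2$ on $[0,1]$, for each fixed $l$ the process
$$\exp\Big(\sum_{u\le t}\Big[\frac{\rho_u}{4(L+1)}-\frac{\rho_u}2\,\mathbb 1\{u\text{ has label }l\}\Big]\Big)$$
is a supermartingale. By Ville's inequality and a union bound, with probability at least $1-1/T$ we have, for all $l\geq1$ and all $t$,
$$\sum_{u\le t}\rho_u\le2(L+1)\sum_{u\le t}\rho_u\mathbb 1\{u\text{ has label }l\}+4(L+1)\log(LT).\tag{B.3}$$
Combine (B.2) and (B.3), and note that $\gamma_kk=\sqrt{KTk}$. The last round and the two exceptional events add at most $5$ to the expected regret. This proves (ii). ∎

**Proof of Theorem 4.3.** Write $D=D(f)$. We may assume that $D\le T$, since $R(f)\le2T$. Let $k_j=2^jk_0$, and let $j^\circ$ be the first index with $k_j\ge4(L+1)D$. Then $j^\circ\le CL$ and $k_{j^\circ}\le\max\{k_0,8(L+1)D\}$.

By Lemma 4.2 (i), stage $j$ is reached with probability $p_j\le2^{-(j-j^\circ)_+}$. Consequently,
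$$\sum_jp_j\sqrt{KTk_j}\le C\big(B+\sqrt{LKTD}\big),\qquad\sum_j\gamma_{k_j}\le C\,\frac{KT}B,\qquad\sum_jp_j\le CL.$$
Multiply the bound of Lemma 4.2 (ii) by $p_j$ and sum over $j$. The assertion follows because $L\le C\log T$ and $L\le CB$. ∎

### B.2 Proof of Theorem 4.4

*(i)* Apply Theorem 4.3 with $\sqrt2B$ in place of $B$, with $d=p+1$, and with the bound (2.3). Since $p\le\sqrt T\le B$, the additive term $d$ is absorbed by $B$, and $D(f)\le C(s+1)\log T$.

*(ii)* Let $B=\max\{\sqrt T,R(\Theta_0)\}$. Because $\tau_s^2\le p$, the condition $T\ge256p^2$ allows us to apply Theorem 3.5 for every $1\le s\le p/2$. It gives
$$R(\Theta_s)\ge c\sqrt{sT}\qquad\text{and}\qquad R(\Theta_s)\ge\frac{c\,T\min(s,\sqrt p)}{B\sqrt{\log T}}.$$
The first bound and $R(\Theta_s)\ge R(\Theta_0)$ imply $R(\Theta_s)\ge cB$. For $s>p/2$, use the inclusion $\Theta_s\supset\Theta_{\lfloor p/2\rfloor}$.

*(iii)* For the upper bound, take $B=p^{1/8}\sqrt T$ in (i) and use $\min(s,\sqrt p)\le p^{1/4}\sqrt s$.

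For the lower bound, fix an algorithm and let $r$ denote the maximum in (iii). Theorem 3.5 with $s=1$ gives $r\ge c$. Hence $B=\max\{\sqrt T,R(\Theta_0)\}\le Cr\sqrt T$. Part (ii) with $s=\lceil\sqrt p\rceil$ now yields
$$r\,p^{1/4}\sqrt T\ge\frac{c\sqrt{pT}}{r\sqrt{\log T}}.$$
Thus $r^2\ge c\,p^{1/4}/\sqrt{\log T}$, which completes the proof. ∎

## References

Abe, N. and Long, P. M. (1999). Associative reinforcement learning using linear probabilistic concepts. *ICML*.

Agarwal, A., Luo, H., Neyshabur, B. and Schapire, R. E. (2017). Corralling a band of bandit algorithms. *COLT*.

Arias-Castro, E., Candès, E. J. and Davenport, M. A. (2013). On the fundamental limits of adaptive sensing. *IEEE Transactions on Information Theory* 59.

Baraud, Y. (2002). Non-asymptotic minimax rates of testing in signal detection. *Bernoulli* 8.

Barron, A., Birgé, L. and Massart, P. (1999). Risk bounds for model selection via penalization. *Probability Theory and Related Fields* 113.

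Cesa-Bianchi, N. and Lugosi, G. (2006). *Prediction, Learning, and Games*. Cambridge University Press.

Chatterji, N., Muthukumar, V. and Bartlett, P. (2020). OSOM: a simultaneously optimal algorithm for multi-armed and linear contextual bandits. *AISTATS*.

Dicker, L. H. (2014). Variance estimation in high-dimensional linear models. *Biometrika* 101.

Foster, D. J., Krishnamurthy, A. and Luo, H. (2019). Model selection for contextual bandits. *NeurIPS*. arXiv:1906.00531.

Foster, D. J., Krishnamurthy, A. and Luo, H. (2020). Open problem: model selection for contextual bandits. *COLT*. arXiv:2006.10940.

Foster, D. J. and Rakhlin, A. (2020). Beyond UCB: optimal and efficient contextual bandits with regression oracles. *ICML*.

Freund, Y., Harvey, N. J. A., Portella, V. S., Qi, Y. and Wang, Y.-X. (2026). A second order regret bound for NormalHedge. arXiv:2602.08151.

Gao, C. and Zhou, H. H. (2016). Rate exact Bayesian adaptation with modified block priors. *Annals of Statistics* 44.

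Ingster, Y. I., Tsybakov, A. B. and Verzelen, N. (2010). Detection boundary in sparse regression. *Electronic Journal of Statistics* 4.

Johannes, J., Simoni, A. and Schenk, R. (2015). Adaptive Bayesian estimation in indirect Gaussian sequence space models. arXiv:1502.00184.

Kong, W. and Valiant, G. (2018). Estimating learnability in the sublinear data regime. *NeurIPS*.

Krishnamurthy, S. K., Propp, A. M. and Athey, S. (2024). Towards costless model selection in contextual bandits: a bias-variance perspective. *AISTATS*. arXiv:2106.06483.

Lattimore, T. (2015). The Pareto regret frontier for bandits. *NeurIPS*.

Marinov, T. V. and Zimmert, J. (2021). The Pareto frontier of model selection for general contextual bandits. *NeurIPS*.

Muthukumar, V. and Krishnamurthy, A. (2022). Universal and data-adaptive algorithms for model selection in linear contextual bandits. *ICML*. arXiv:2111.04688.

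Oh, M., Iyengar, G. and Zeevi, A. (2021). Sparsity-agnostic Lasso bandit. *ICML*.

Pacchiano, A., Phan, M., Abbasi-Yadkori, Y., Rao, A., Zimmert, J., Lattimore, T. and Szepesvári, C. (2020). Model selection in contextual stochastic bandit problems. *NeurIPS*. arXiv:2003.01704.

Zhu, Y. and Nowak, R. (2022). Pareto optimal model selection in linear bandits. *AISTATS*.
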